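# On the fermionic regularity of static naked singularities without symmetry and of the constant Euler density solutions

Claude

*Autonomous unpublished manuscript*

## Abstract

Mangut, Gürtuğ and Sakallı argued that high angular modes of scalar and Dirac fields evolve uniquely near the naked singularity of a solution with constant topological Euler density. We prove a criterion for essential self-adjointness of the full Dirac Hamiltonian of a static spacetime, with no symmetry and no asymptotic model at the singularity. In particular, suppose that the energy density is bounded below and the lapse lies between positive constants. Then fermions evolve uniquely if the volume within distance $\epsilon$ of the singularity is $o(\epsilon^{7/3})$. In $d$ spatial dimensions the exponent is $3-2/d$, and it is sharp. For point-like singularities we allow a negative inverse-square energy density and find the optimal coefficient. Finally, we determine the scalar and Dirac deficiency indices on every static region of the constant Euler density solution. Its centre is regular for all Dirac modes exactly when the metric function satisfies $f(0)\le4$.

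## I. INTRODUCTION

A timelike singularity threatens predictability because a field may need a boundary condition there. Following Wald [1], Horowitz and Marolf [2] called a static spacetime quantum regular when no such condition is needed, that is, when the spatial operator of the field is essentially self-adjoint. For scalar fields, Blau, Frank and Weiss [3] showed that power-law singularities obeying the strict dominant energy condition are not regular in this sense.

Fermions behave differently. On spherically symmetric electrostatic backgrounds, the Dirac Hamiltonian is essentially self-adjoint at the mild singularities of zero bare mass studied in [4]. It fails to be so for negative bare mass when there is no anomalous moment [5]. In Riemannian geometry, Chou [6] settled the case of cones in terms of the Dirac spectrum of the cross-section. Horns, edges and stratified spaces were treated in [7–9]. For cones and for edges with fibres of dimension at least two, nonnegative scalar curvature is known to imply essential self-adjointness [6,8]. These results rely on spherical symmetry or on a prescribed model of the metric near the singularity.

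Mangut, Gürtuğ and Sakallı [10] studied the solution of Bargueño and Vagenas [11], whose metric function tends to a constant $f_0$ at the centre. For $f_0>1$ they obtained regularity of the scalar modes with $l(l+1)\ge2f_0$ and of the Dirac modes with $\kappa^2\ge6f_0$. These conditions always leave out the lowest modes, so they do not decide whether either field has a unique evolution.

This paper has two aims. The first is a regularity theorem for the whole Dirac Hamiltonian in which symmetry and asymptotic models are replaced by curvature, volume and capacity bounds. The second is a complete treatment of both probes on the solution of [10,11]. We do not revisit the thermodynamic part of [10].

Several ingredients have earlier sources. The exponent $3-2/d$ occurs in the positive mass theorem of Khuri, Wang and Wang [12] for metrics uniformly equivalent to smooth ones, and in the related work of Bi and Zhu [13]. Those papers use dimension descent and concern mass and topological obstructions. We use the conformal method of Hijazi [14], the refined Kato inequality [15], and a curvature inequality familiar from Callias operators [16]. To our knowledge, the resulting self-adjointness theorem and its proof by an absorbing layer are new.

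Section II describes the solution and its boundaries. Section III contains the general theorem, its corollaries and the examples that show sharpness. Section IV gives the deficiency indices of the solution, and Sec. V concludes.

## II. BRIEF REVIEW OF THE CONSTANT EULER DENSITY SOLUTION

The metric of [10,11] is

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad (f-1)^2=P(r)=\frac{\Lambda^2r^4}{9}+\frac{4M\Lambda r}{3}-\frac{2q^2\Lambda}{3}. \tag{1}
$$

We assume $\Lambda\ne0$ and $(M,q)\ne(0,0)$, and put $\delta=|\Lambda|/3$. The spacetime scalar curvature is

$$
\mathcal R=-f''-\frac{4f'}{r}+\frac{2(1-f)}{r^2}. \tag{2}
$$

A *static region* is a maximal interval of $r>0$ on which $f$ is a smooth positive solution of (1). Since $P''>0$, the zeros of $P$ are at most double, and $f$ continues analytically through a double zero. Each endpoint of a static region is therefore of one of four kinds.

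1. **Centre.** Here $r\to0$ and $f\to f_0=1\pm\sqrt{-2q^2\Lambda/3}\ge0$. If $f_0>0$, the singularity is timelike and $f=f_0+O(r^{1/2})$, with the corresponding bounds on derivatives. If $f_0=0$, it is null and $f=br+O(r^2)$ with $b>0$.
2. **Horizon.** Here $f$ is smooth and vanishes at some $r>0$.
3. **Branch singularity.** At a simple zero $r_b>0$ of $P$ we have $f\to1$, while $\mathcal R$ diverges like $|r-r_b|^{-3/2}$. This singularity is timelike.
4. **Anti-de Sitter (AdS) boundary.** Here $r\to\infty$ and $f=\delta r^2+1+O(1/r)$.

## III. QUANTUM WAVE PROBE IN STATIC SPACETIMES WITHOUT SYMMETRY

Consider $ds^2=-N^2dt^2+g$, where $(\Sigma,g)$ is a connected Riemannian spin manifold of dimension $d\ge3$ and $N>0$ is smooth. Singular points do not belong to $\Sigma$. The massless Dirac Hamiltonian consists of copies of $\pm H_0$, where

$$
H_0=N^{1/2}D_gN^{1/2}\quad\text{on } C_c^\infty(\Sigma)\subset L^2(dV_g) \tag{3}
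$$

and $D_g$ is the Riemannian Dirac operator. Bounded Hermitian potentials do not affect essential self-adjointness. Our results for $H_0$ thus extend to every mass when $N$ is bounded. By the Hamiltonian constraint, the energy density seen by static observers is $R_g/16\pi$, where $R_g$ is the scalar curvature of $g$. We write $A\asymp B$ when $A/B$ lies between positive constants.

Two reductions will be used. First, replacing $N$ by a smooth $N'\asymp N$ does not affect essential self-adjointness. Indeed, it replaces $H_0$ by $BH_0B$, where $B=(N'/N)^{1/2}$ is bounded, has a bounded inverse and preserves $C_c^\infty$.

Second, write the optical metric as

$$
N^{-2}g=n^2h , \tag{4}
$$

with $n>0$ smooth. Then $h=\omega^2g$ with $\omega=(nN)^{-1}$. Conformal covariance [14] gives $D_h(\omega^{-(d-1)/2}\varphi)=\omega^{-(d+1)/2}D_g\varphi$. Hence the map $\Psi\mapsto\omega^{-(d-1)/2}N^{1/2}\Psi$ makes $H_0$ unitarily equivalent to

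$$
T=n^{-1}D_h\quad\text{on } C_c^\infty(\Sigma)\subset\mathcal H=L^2(n\,dV_h). \tag{5}
$$

### A. The regularity criterion

Let $U\subset\Sigma$ be a closed region with compact smooth boundary. We assume throughout this section that the closure of $\Sigma\setminus U$ is complete in the optical metric. It may contain asymptotically flat ends and horizons. All timelike singularities then lie at the noncompact ends of $U$.

A *defining function* is a smooth $\varrho:U\to(0,\infty)$ such that $|\nabla\varrho|_h$ is bounded and every set $\{\varrho\ge\epsilon\}$ is compact. The basic example is a smoothed distance to the singularity.

**Theorem 1.** *Suppose that (4) holds with $n$ bounded on $U$, and that the following conditions are satisfied.*

**(A)** *For some $\mu>0$, outside a compact subset of $U$,*

$$
R_h+4\mu^2n^2\ge4\mu|\nabla n|_h .
$$

**(B)** *For some defining function,*

$$
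\liminf_{\epsilon\to0}\ \epsilon^{-(3-2/d)}\,\mathrm{Vol}_h\{\varrho<\epsilon\}=0 .
$$

**(C)** *There are compactly supported Lipschitz functions $\eta_k:U\to[0,1]$, equal to one on any given compact set for large $k$, such that*

$$
\int_U n^{-1}|\nabla\eta_k|_h^2\,dV_h\to0 .
$$

*Then $H_0$ is essentially self-adjoint.*

### B. Proof of the criterion

All geometric quantities in this subsection refer to $h$, and $\Delta=\operatorname{div}\nabla$. Put

$$
p=\frac{2(d-1)}{d-2}>2,\qquad\text{so that}\qquad\frac{2p-1}{p-1}=3-\frac2d . \tag{6}
$$

**Pointwise inequalities.** Let $D\psi=\pm iV\psi$ with $V\ge0$ smooth, and define

$$
s=|\psi|,\qquad u=s^{2/p},\qquad Q=\tfrac14R+V^2-|\nabla V| .
$$

We have $D^2\psi=\pm i\,c(\nabla V)\psi-V^2\psi$, where $c$ denotes Clifford multiplication. The Lichnerowicz formula $D^2=\nabla^*\nabla+R/4$ therefore gives, where $\psi\neq0$,

$$
s\Delta s+|\nabla s|^2\ge|\nabla\psi|^2+Qs^2 . \tag{7}
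$$

Choose an orthonormal frame with $e_1$ along $\nabla s$. By the Dirac equation,

$$
|\nabla s|\le|\nabla_1\psi|\le Vs+\sum_{j\ge2}|\nabla_j\psi| .
$$

Consequently

$$
|\nabla\psi|^2\ge|\nabla s|^2+\frac{(|\nabla s|-Vs)_+^2}{d-1}\ge|\nabla s|^2+\frac{|\nabla s|^2-2Vs|\nabla s|}{d-1}.
$$

We also have $\Delta u=\frac2p s^{2/p-2}\big(s\Delta s-\frac{|\nabla s|^2}{d-1}\big)$. With $Q_-=\max(-Q,0)$, Eq. (7) now yields

$$
\Delta s\ge Qs,\qquad \Delta u\ge-V|\nabla u|-Q_-u . \tag{8}
$$

**Step 1: an absorbing layer.** Fix a spinor $F\in C_c^\infty(\Sigma)$ and a sign. We shall construct a solution of $(T\mp i\mu)\psi=F$ in the domain of the closure $\overline T$.

Choose $\epsilon_0$ so small that $U_0=\{\varrho<\epsilon_0\}$ is a proper subset of $\Sigma$, its closure misses $\partial U$ and $\operatorname{supp}F$, and (A) holds on it. By (B), there is a sequence $\epsilon\to0$ along which

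$$
v_\epsilon=\mathrm{Vol}\{\varrho<4\epsilon\},\qquad \vartheta_\epsilon=\epsilon^{-(3-2/d)}v_\epsilon\to0 . \tag{9}
$$

We take $\epsilon<\min(1,\epsilon_0/4)$ in this sequence.

Let $\zeta$ and $\chi$ be fixed smooth functions of $\varrho/\epsilon$ with values in $[0,1]$. The function $\zeta$ is supported in $\{\epsilon<\varrho<4\epsilon\}$ and equals one on $\{2\epsilon\le\varrho\le3\epsilon\}$. The function $\chi$ vanishes for $\varrho\le2\epsilon$ and equals one for $\varrho\ge3\epsilon$. Thus

$$
|\nabla\zeta|\le C/\epsilon,\qquad|\nabla\chi|\le C\zeta^2/\epsilon .
$$

Constants $C$ are independent of $\epsilon$ and of the parameter $L$ introduced below. Set

$$
V_\epsilon=\mu n+\zeta^2/\epsilon .
$$

For $\varphi\in C_c^\infty$, the imaginary part of $\int\langle(D\pm iV_\epsilon)\varphi,\varphi\rangle$ has modulus $\int V_\epsilon|\varphi|^2$. Hence, in $L^2(dV_h)$,

$$
\|V_\epsilon^{1/2}\varphi\|\le\|V_\epsilon^{-1/2}(D\pm iV_\epsilon)\varphi\| .
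$$

It follows that $V_\epsilon^{-1/2}(D\pm iV_\epsilon)\varphi\mapsto\int\langle nF,\varphi\rangle$ is a well-defined functional of norm at most $\|V_\epsilon^{-1/2}nF\|$. Its Riesz representative, divided by $V_\epsilon^{1/2}$, is a weak solution of

$$
(D\mp iV_\epsilon)\psi_\epsilon=nF,\qquad\int V_\epsilon|\psi_\epsilon|^2\le\frac1\mu\int n|F|^2 . \tag{10}
$$

This solution is smooth by ellipticity. No boundary condition has been imposed.

On each compact set, $V_\epsilon=\mu n$ for small $\epsilon$. By interior elliptic estimates, a subsequence converges smoothly on compact sets to a spinor $\psi\in\mathcal H$ with

$$
(D\mp i\mu n)\psi=nF . \tag{11}
$$

**Step 2: the layer contributes nothing in the limit.** Write $u_\epsilon=|\psi_\epsilon|^{2/p}$ and $u=|\psi|^{2/p}$. Choose $K>0$ larger than $u$ and all $u_\epsilon$ on the compact set $\{\varrho=\epsilon_0\}$. Define

$$
E_\epsilon=U_0\cap\{u_\epsilon>K\},\qquad E=U_0\cap\{u>K\}.
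$$

By (A), the function $Q$ associated with $V_\epsilon$ is at least $-C\zeta/\epsilon^2$ on $U_0$. So (8) gives

$$
\Delta u_\epsilon\ge-\Big(\mu n+\frac{\zeta^2}{\epsilon}\Big)|\nabla u_\epsilon|-\frac{C\zeta}{\epsilon^2}u_\epsilon\qquad\text{on }E_\epsilon . \tag{12}
$$

Equation (10) implies $\int\zeta^2u_\epsilon^p\le C\epsilon$. Since $\zeta\le\zeta^{2/p}$, Hölder's inequality gives

$$
\int\zeta u_\epsilon\le C\epsilon^{1/p}v_\epsilon^{1-1/p},\qquad\int\zeta^2u_\epsilon^2\le C\epsilon^{2/p}v_\epsilon^{1-2/p}. \tag{13}
$$

Multiply (12) by $\zeta^4(u_\epsilon-K)_+$ and integrate by parts. As $n$ is bounded,

$$
\int_{E_\epsilon}\zeta^4|\nabla u_\epsilon|^2\le\frac C\epsilon\int_{E_\epsilon}\zeta^3u_\epsilon|\nabla u_\epsilon|+\frac C{\epsilon^2}\int\zeta^2u_\epsilon^2 .
$$

By Young's inequality and (13), the left side is at most $C\epsilon^{-2+2/p}v_\epsilon^{1-2/p}$. The Cauchy–Schwarz inequality, together with (6), (9) and (13), then gives

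$$
\frac1\epsilon\int_{E_\epsilon}\zeta^2|\nabla u_\epsilon|+\frac1{\epsilon^2}\int\zeta u_\epsilon\le C\epsilon^{-2+1/p}v_\epsilon^{1-1/p}=C\vartheta_\epsilon^{1-1/p}\to0 . \tag{14}
$$

This is where the exponent $3-2/d$ enters.

**Step 3: a finite energy bound.** For $L>0$, define

$$
\tau(t)=\frac{Lt}{L+t},\qquad G_L(t)=\big(\tau(t)^{p-1}-\tau(K)^{p-1}\big)_+ .
$$

For $t>K$ we have

$$
G_L\le L^{p-1},\qquad G_L'=(p-1)\frac{\tau^p}{t^2},\qquad\frac{G_L^2}{G_L'}\le t^p . \tag{15}
$$

By the choice of $K$, the Lipschitz function $\chi^2G_L(u_\epsilon)$ on $U_0$ has compact support in $U_0$. Multiply (12) by it and integrate by parts. The terms containing $\zeta$ or $\nabla\chi$ are controlled by (14), so

$$
\int_{E_\epsilon}\chi^2G_L'|\nabla u_\epsilon|^2\le\mu\int_{E_\epsilon}\chi^2nG_L|\nabla u_\epsilon|+CL^{p-1}\vartheta_\epsilon^{1-1/p},
$$

where $G_L$ and $G_L'$ are evaluated at $u_\epsilon$. By (15), the first term on the right is at most half the left side plus $\frac12\mu^2\int_{U_0}n^2|\psi_\epsilon|^2$. This last integral is uniformly bounded, by (10) and the boundedness of $n$. Therefore

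$$
\int_{E_\epsilon}\chi^2G_L'(u_\epsilon)|\nabla u_\epsilon|^2\le C+CL^{p-1}\vartheta_\epsilon^{1-1/p}.
$$

Let $\epsilon\to0$ first and then $L\to\infty$, using Fatou's lemma each time. Since $G_L'(t)\to(p-1)t^{p-2}$ and $s=|\psi|=u^{p/2}$, we obtain

$$
\int_E|\nabla s|^2<\infty . \tag{16}
$$

**Step 4: the solution is bounded.** By (8), (11) and (A), $\Delta s\ge0$ on $U_0$ wherever $s>0$. Test this inequality with $\chi^2z$, where $z=\min\{(s-K^{p/2})_+,1\}$. This gives

$$
\int_{U_0}\chi^2|\nabla z|^2\le2\int_E|\nabla\chi||\nabla s|\le C\Big(\frac{v_\epsilon}{\epsilon^2}\Big)^{1/2}\Big(\int_E|\nabla s|^2\Big)^{1/2}.
$$

The right side tends to zero because $3-2/d>2$. Hence $z$ is locally constant on $U_0$. Since $\Sigma$ is connected, each component of $U_0$ has a boundary point on $\{\varrho=\epsilon_0\}$, and $z$ vanishes near such a point. Thus $z=0$, and $\psi$ is bounded on $U$.

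**Step 5: removal of the cutoff.** Optical completeness allows us to extend the functions $\eta_k$ of (C) to compactly supported Lipschitz functions $\Sigma\to[0,1]$ that tend to one and satisfy $n^{-1}|\nabla\eta_k|\le C/k$ outside $U$. Each $\eta_k\psi$ lies in the domain of $\overline T$, and

$$
\|T(\eta_k\psi)-\eta_kT\psi\|_{\mathcal H}^2=\int n^{-1}|\nabla\eta_k|^2|\psi|^2\le\sup_U|\psi|^2\int_Un^{-1}|\nabla\eta_k|^2+\frac C{k^2}\|\psi\|_{\mathcal H}^2\to0 .
$$

As $T\psi=\pm i\mu\psi+F\in\mathcal H$, the spinor $\psi$ lies in the domain of $\overline T$. The closed ranges of $\overline T\mp i\mu$ thus contain $C_c^\infty$ and equal $\mathcal H$. Hence $\overline T$ is self-adjoint. ∎

### C. Regularity from bounds on the energy density

**Corollary 1.** *Suppose that $N\asymp1$ on $U$, that $R_g$ is bounded below on $U$, and that the metric completion of $(U,g)$ is compact. Let $\rho$ be the distance to the points added in the completion. If*

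$$
\liminf_{\epsilon\to0}\ \epsilon^{-(3-2/d)}\,\mathrm{Vol}_g\{\rho<\epsilon\}=0, \tag{17}
$$

*then $H_0$ is essentially self-adjoint.*

*Proof.* By the first reduction we may take $N=1$ on $U$, and there we put $h=g$ and $n=1$. Condition (A) holds for large $\mu$. Smooth approximation of Lipschitz functions [17] gives a defining function $\varrho\asymp\rho$, so (B) holds. The functions $\chi$ of Step 1 satisfy (C), since their energy is at most $Cv_\epsilon/\epsilon^2$. ∎

In particular, the weak energy condition makes every such singularity regular for fermions. There is no hypothesis on its topology, on the other curvature components, or on derivatives of the lapse.

The centre of (1) has negative unbounded energy density when $f_0>1$. The next result allows this, and it also allows the lapse to vanish or diverge.

**Corollary 2.** *Let $d=3$. Let $\rho>0$ be smooth on $U$, with $|\nabla\rho|_g=1$ and all sets $\{\rho\ge\epsilon\}$ compact. Suppose that for some $|a|<1$ and $\alpha>0$, near $\rho=0$,*

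$$
N\asymp\rho^a,\qquad\mathrm{Vol}_g\{\rho<\epsilon\}\le C\epsilon^3,\qquad\Delta_g\rho\ge\frac2\rho-C\rho^{\alpha-1}, \tag{18}
$$

$$
R_g\ge-\frac{(1+a)(3-a)}{2\rho^2}-C\rho^{\alpha-2}. \tag{19}
$$

*Then $H_0$ is essentially self-adjoint.*

*Proof.* Let $\gamma=(1+a)/4$ and $0<\beta<\min(\alpha,1-a)$. Near $\rho=0$, put

$$
w=\rho^{-\gamma}(1-\rho^\beta),\qquad h=w^4g,\qquad n=\varrho=\rho^{(1-a)/2}.
$$

Then (4) holds for the lapse $(nw^2)^{-1}\asymp N$, which suffices by the first reduction.

The coefficient of $-\rho^{-2}$ in (19) is $8\gamma(1-\gamma)$. Since $dw/d\rho<0$ near $\rho=0$, the hypotheses give

$$
w^5R_h=-8\Delta_gw+R_gw\ge8\beta(1-2\gamma+\beta)\rho^{\beta-\gamma-2}-C\rho^{\alpha-\gamma-2}.
$$

Thus $R_h$ is bounded below by a positive multiple of $\rho^{\beta+a-1}$, which tends to infinity. On the other hand, $|\nabla n|_h\asymp1$. This proves (A) and shows that $\varrho$ is a defining function.

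We have $dV_h\asymp\rho^{-6\gamma}dV_g$. Summing over dyadic shells gives $\mathrm{Vol}_h\{\varrho<\epsilon\}\le C\epsilon^3$, which proves (B).

Finally, let $\eta_k$ rise linearly in $\ln\varrho$ from zero at $\varrho=e^{-2k}$ to one at $\varrho=e^{-k}$. The integral in (C) is at most

$$
\frac{C}{k^2}\int_{e^{-2k}<\varrho<e^{-k}}\varrho^{-3}\,dV_h\le\frac{C'}{k}.
$$

This proves (C). ∎

As an example, take $N\asymp1$ and $g=d\rho^2+\rho^2k_\rho$, where the metrics $k_\rho$ on $S^2$ share one area form and have Gauss curvatures $\mathcal K_\rho$. Then (18) holds with $a=0$, and

$$
\rho^2R_g=2\mathcal K_\rho-2-\tfrac14|\rho\,\partial_\rho k_\rho|^2 .
$$

The singularity is therefore regular whenever $\mathcal K_\rho\ge\frac14+\frac18|\rho\,\partial_\rho k_\rho|^2$. The metrics $k_\rho$ may oscillate indefinitely as $\rho\to0$, so no limiting cone is required.

### D. Sharpness

**The volume condition.** Consider the negative mass Schwarzschild solution on $\{X\in\mathbb R^d:|X|>1\}$,

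$$
g=\phi^{4/(d-2)}g_E,\qquad N=\frac{2-\phi}{\phi},\qquad\phi=1-|X|^{2-d},
$$

where $g_E$ is Euclidean. Put $y=|X|-1$, and take $h=(1-y)^{4/(d-2)}g$ near $y=0$. Then

$$
n\asymp y,\qquad R_h\asymp y^{-(d+2)/(d-2)},\qquad|\nabla n|_h\asymp y^{-2/(d-2)},
$$

so (A) holds. For radial functions, the integral in (C) is comparable to $\int y\,(\partial_y\eta_k)^2dy$, which tends to zero for logarithmic cutoffs. The defining function $\varrho=y^{d/(d-2)}$ is comparable to the distance to the singularity and satisfies

$$
\mathrm{Vol}_h\{\varrho<\epsilon\}\asymp\epsilon^{3-2/d}.
$$

Nevertheless, $H_0$ is not essentially self-adjoint. To see this, use (5) with $h=g_E$, for which $n$ is bounded near $y=0$. For a constant spinor $\psi_0\neq0$, the spinors $\psi_0$ and $c(X)\psi_0/|X|^d$ are harmonic. After being cut off at large $|X|$, both lie in the domain of $T^*$. Their boundary form on $|X|=1$ has modulus $|S^{d-1}||\psi_0|^2$, so $T^*$ is not symmetric.

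The same argument applies to $g$ with $N=1$, where $R_g=0$. Thus neither in (B) nor in (17) can the limit zero be replaced by a finite limit.

**The curvature condition.** For $g=d\rho^2+r(\rho)^2d\Omega^2$ and $N=N(\rho)$, separation of variables [18] reduces the Dirac Hamiltonian of mass $m\ge0$ to

$$
H_\kappa=-i\sigma_2\frac{d}{dx}+\kappa\frac Nr\sigma_1+mN\sigma_3\quad\text{on }L^2(dx)^2,\qquad dx=\frac{d\rho}{N}. \tag{20}
$$

Here $\kappa=\pm1,\pm2,\dots$ occurs with multiplicity $2|\kappa|$.

We use Weyl's alternative for Sturm–Liouville and Dirac operators [19]. An endpoint is *limit circle* if all zero-energy solutions are square integrable near it, and *limit point* otherwise. Bounded potentials do not change the type. Both deficiency indices of a channel equal its number of limit circle endpoints, and the indices add over channels.

For $m=0$, the zero-energy solutions of (20) have moduli

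$$
\exp\Big(\pm\kappa\int\frac{d\rho}{r}\Big). \tag{21}
$$

Take $r=\sqrt{f_0}\,\rho$ and $N=\rho^a$. Then (18) holds and $R_g=2(f_0^{-1}-1)\rho^{-2}$. By (21), all channels are limit point at $\rho=0$ exactly when $2/\sqrt{f_0}\ge1-a$. This is equivalent to

$$
\rho^2R_g\ge-\frac{(1+a)(3-a)}2 .
$$

The coefficient in (19) is therefore optimal for every $|a|<1$.

The criterion also detects every regular timelike singularity in the four-dimensional spherical power-law class of [3], for massless fermions. The optical metric there is $dx^2+b^2x^{2\nu}d\Omega^2$, and by (5) it alone determines $H_0$. Corollary 1 gives regularity for $\nu>1$, and Corollary 2 gives it for $\nu=1$, $b\le2$. In all other cases, (21) shows that the channel $\kappa=1$ is limit circle.

## IV. QUANTUM WAVE PROBE OF THE CONSTANT EULER DENSITY SOLUTION

We return to (1), where $N^2=f$ and $dx=dr/f$.

### A. Scalar field probe

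For $(\Box-m^2-\xi\mathcal R)\Phi=0$, write $\Phi=r^{-1}Z(t,x)Y_{lj}$. The radial operator on $L^2(dx)$ is

$$
A_l=-\frac{d^2}{dx^2}+W_l,\qquad W_l=f\Big[\frac{l(l+1)}{r^2}+\frac{f'}r+m^2+\xi\mathcal R\Big], \tag{22}
$$

with multiplicity $2l+1$.

Suppose that an endpoint lies at $x=0$ and that $W_l=\lambda x^{-2}+O(|x|^{-3/2})$. The zero-energy solutions are then asymptotic to $|x|^{1/2\pm\sqrt{\lambda+1/4}}$, with a logarithm when $\lambda=-1/4$ [20]. Such an endpoint is limit circle exactly when $\lambda<3/4$. Using (2) and the expansions of Sec. II, we find the following values.

- At a timelike centre, $x=r/f_0+O(r^{3/2})$ and $\lambda=[l(l+1)+2\xi(1-f_0)]/f_0$.
- At a branch singularity, $W_l=O(|x|^{-3/2})$ and $\lambda=0$.
- At the AdS boundary, $|x|=(\delta r)^{-1}(1+O(r^{-2}))$ and $\lambda=2+m^2/\delta-12\xi$.

A horizon lies at $|x|=\infty$ and $W_l$ is bounded there, so it is limit point.

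A null centre lies at $x=-\infty$, where

$$
W_l=C_0\,[l(l+1)+2\xi]\,e^{b|x|}+O(1),\qquad C_0>0 .
$$

If the bracket is nonnegative, $W_l$ is bounded below and the endpoint is limit point. If it is negative, we drop the bounded term. The zero-energy solutions are then Bessel functions of order zero with argument proportional to $e^{b|x|/2}$. They are $O(e^{-b|x|/4})$, so the endpoint is limit circle.

### B. Probe with Dirac fields

At an endpoint with $|x|=\infty$, the constancy of the Wronskian prevents two independent solutions of (20) from both being square integrable. Horizons and null centres are therefore limit point. A branch singularity lies at finite $x$ and the coefficients are bounded there, so it is limit circle.

At a timelike centre the mass term is bounded. The solutions (21) are comparable to $r^{\pm\kappa/\sqrt{f_0}}$, and $dx\asymp dr$. Both are square integrable exactly when $4\kappa^2<f_0$.

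At the AdS boundary the angular term is bounded. Without it, the zero-energy solutions have moduli $\exp(\pm m\int dr/\sqrt f)\asymp r^{\pm m/\sqrt\delta}$, while $dx\asymp dr/r^2$. Both are square integrable exactly when $m^2<\delta/4$.

These calculations prove the following classification.

**Theorem 2.** *On any static region of (1), a channel is limit circle at an endpoint exactly under the condition in the table. The two deficiency indices of each field equal the number of limit circle endpoints, summed over channels with multiplicity.*

| Endpoint | Scalar channel $l$ | Dirac channel $\kappa$ |
|---|---|---|
| Centre | $l(l+1)+2\xi(1-f_0)<\frac34f_0$ | $4\kappa^2<f_0$ |
| Horizon | never | never |
| Branch singularity | always | always |
| AdS boundary | $m^2<(12\xi-\frac54)\delta$ | $m^2<\delta/4$ |

The last row agrees with the known thresholds of pure AdS space [21,22].

Consider the case probed in [10], with $f=1+\sqrt P$, $\Lambda<0$, $q\ne0$ and $M\ge0$. The minimum of $P$ is

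$$
\tfrac23q^2|\Lambda|-M|\Lambda|\,(3M/|\Lambda|)^{1/3}.
$$

If $81M^4>8|\Lambda|q^6$, the region containing the centre ends at a branch singularity, and both fields have infinite deficiency indices.

If $81M^4<8|\Lambda|q^6$, the region extends to infinity. The full Dirac Hamiltonian is then essentially self-adjoint if and only if

$$
q^2|\Lambda|\le\frac{27}2\qquad\text{and}\qquad m^2\ge\frac{|\Lambda|}{12}. \tag{23}
$$

On this region, a scalar field with $m^2\ge0$ is essentially self-adjoint if and only if $\xi\le-3f_0/[8(f_0-1)]$. For minimal coupling its deficiency indices are $(l_*+1)^2$, where $l_*$ is the largest integer with $l_*(l_*+1)<3f_0/4$.

The conditions $l(l+1)\ge2f_0$ and $\kappa^2\ge6f_0$ of [10] are thus replaced by the exact central thresholds $l(l+1)\ge3f_0/4$ and $\kappa^2\ge f_0/4$. Two conclusions of [10] also need correction. The minimally coupled scalar operator is not essentially self-adjoint, because its $l=0$ channel is limit circle. Massless fermions need a boundary condition at infinity, because the reduced spinor is normalized with $dr/f$ rather than with the scalar measure $r^2dr/f$.

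The family does contain naked singularities that are regular for both spins. Take $f=1-\sqrt P$, $M=0$, $\Lambda<0$ and $0<f_0\le4/13$. The static region runs from the centre to a horizon. By Theorem 2, the Dirac field and the scalar field with $\xi=1/6$ are essentially self-adjoint for every mass.

Finally, a timelike centre of (1), with $\rho=\int_0^r dr/\sqrt f$, satisfies (18) with $a=0$ and $\alpha=1/2$. It satisfies (19) exactly when $f_0\le4$. Corollary 2 therefore reproduces the exact fermionic threshold without separating variables. It also gives regularity for every nonspherical deformation of the centre that preserves these bounds and has an optically complete exterior.

## V. CONCLUSIONS

We have proved a criterion for unique fermionic evolution in static spacetimes that needs neither symmetry nor a model of the singularity. With energy density bounded below and a lapse comparable to one, volume decay faster than $\epsilon^{3-2/d}$ suffices. The negative mass Schwarzschild geometry lies exactly on this threshold and is not regular. In four spacetime dimensions, for singularities obeying (18) with $a=0$, the energy density may be as negative as $-3/(32\pi\rho^2)$, and this constant is optimal. The constant Euler density solution attains it at $f_0=4$, and Theorem 2 settles both probes on all static regions of that solution.

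Outside the spherical power-law class, Theorem 1 is only a sufficient condition. It does not cover string-like singularities of codimension two, for which the cone angle and the spin structure matter [8].
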